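\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{maintheoremA}{Theorem A}
\newtheorem*{maintheoremB}{Theorem B}
\newtheorem*{maintheoremC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PHom}{PHom}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathsf e}
\newcommand{\symE}{\mathsf e_{\mathrm{sym}}}
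\newcommand{\dv}{\underline{\dim}}
\newcommand{\den}{\underline{\operatorname{den}}}
\newcommand{\dtc}{\check\delta}
\newcommand{\etc}{\check\eta}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\rr}{\mathfrak r}
\newcommand{\be}{\mathbf e}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\comp}[2]{(#1\parallel #2)}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}
\title{Hessian Defects of Transcendental Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fei's theorems on Hessian defects, Hessian vectors, and canonical multiplicities. The very general potential is taken to be any potential with algebraically independent coefficients. Mutation preserves this condition up to right-equivalence. For such a potential, the radical bound on the defect follows from evaluating the Hessian on one quotient of one rational presentation. The denominator formula is read off the Fomin--Zelevinsky recurrence, without $F$-polynomials or positivity.
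\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Denominators and the local defect}
The denominator vector of a cluster variable is bounded by the dimension vector of its representation \cite[Proposition 6.8]{FK10}, \cite[Corollary 5.5]{DWZ2}. Fei \cite{Fei} showed that the gap is a rank defect of the Hessian of the potential, and derived a formula for multiplicities in canonical decompositions. We reprove the three main theorems of \cite{Fei} without using any result of that paper. The definitions and statements below are Fei's, except that the set $\V_Q$ is now explicit.

Let $(Q,W)$ be a Jacobi-finite nondegenerate quiver with potential (QP), with Jacobian algebra $J$ and exchange matrix $B$. The second cyclic derivatives of $W$ at a vertex $i$ form a presentation $p_i:P^i_\inn\to P^i_\out$ of $\rad P_i$. Its weight is the $i$-th row $b_i$ of $B$. The \emph{local Hessian defect} of a module $N$ is
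\[ h_i(N)=\max_{p:P^i_\inn\to P^i_\out}\rank p_N^*-\rank(p_i)_N^*,\qquad p_N^*=\Hom_J(p,N). \]
Put $\rr_i=\rad(e_iJe_i)$, and let $R_c$ be the action of $c\in\rr_i$ on $N(i)$. Let $\V_Q$ consist of the potentials whose coefficients are algebraically independent over a countable field fixed in Section~\ref{ss:trans}. It is the complement of countably many hypersurfaces.

\begin{maintheoremA}[Proposition~\ref{prop:local} and Theorems~\ref{thm:trans}, \ref{thm:radical}, and~\ref{thm:den}]\leavevmode
\begin{enumerate}
\item Every finite-dimensional $J$-module $N$ satisfies
\[ h_i(N)=\hom(\rad P_i,N)-\hom(b_i,N),\qquad \rank R_c\le h_i(N)\quad(c\in\rr_i). \]
\item The set $\V_Q$ is nonempty, and its members are Jacobi-finite and nondegenerate. Let $W\in\V_Q$. Over $(Q,W)$ and over each QP in its mutation class, the general module $N$ of any principal component satisfies
\[ 0\le h_i(N)\le\dim N(i)\rr_i,\qquad h_i(N)=0\Longleftrightarrow N(i)\rr_i=0. \]
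\item A noninitial cluster variable $z$, with representation $M$ in the seed $t$, has
\[ \den_t(z)(i)=\dim M(i)-h_i(M). \]
\end{enumerate}
\end{maintheoremA}

Parts (1) and (3) hold for every Jacobi-finite nondegenerate potential. In Theorems B and C we take $W\in\V_Q$.

\subsection{Hessian vectors}
Let $\eta$ be an indecomposable weight. A \emph{negative normalization} of $\eta$ is a pair $(w,i)$, where $w$ is a sequence of mutations and Auslander--Reiten translations $\tau^{\pm1}$ that carries $\eta$ to $-\be_i$. If one exists, $\eta$ is \emph{extended-reachable}. If $w$ can be chosen without translations, $\eta$ is \emph{reachable} and labels a cluster variable $X(\eta)$. Let $J^w$ be the algebra at the end of $w$, and let $N_j$ be the ordinary part of $w(S_j^-)$. Define
\[ \Delta^w(\eta)(j)=h_i^{J^w}(N_j),\qquad \gamma^w(\eta)=\dv(\eta)-m^-(\eta)-\Delta^w(\eta), \]
where $\dv(\eta)$ and $m^-(\eta)$ are the dimension vectors of the ordinary and negative parts of a general representation of weight $\eta$. For cluster variables $x$ and $z$, let $d(x,z)$ be the exponent of $x$ in the denominator of $z$, in a cluster containing $x$. The choice of that cluster does not matter \cite[Theorem 6.3]{CL}.

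\begin{maintheoremB}[Theorem~\ref{thm:vector} and Corollary~\ref{cor:cluster}]
The vectors $\Delta(\eta)=\Delta^w(\eta)$ and $\gamma(\eta)=\gamma^w(\eta)$ depend only on $\eta$, and they have the following properties.
\begin{enumerate}
\item We have $\gamma(-\be_i)=-\be_i$. Mutation at $k$ changes only the $k$-th entry of $\gamma$, which becomes
\[ \max\Bigl\{\sum_j[b_{kj}]_+\gamma(j),\ \sum_j[-b_{kj}]_+\gamma(j)\Bigr\}-\gamma(k). \]
\item We have $\gamma(\tau_y\eta)=\dv(\gamma(\eta)B)-\gamma(\eta)$, where $\tau_y$ is the action of $\tau$ on weights and $\gamma(\eta)B$ is read as a coweight.
\item The map $\gamma$ is injective. If the ordinary part $M$ of $\eta$ is nonzero, then $0\le\gamma(\eta)\le\dv M$, and $\gamma(\eta)$ has the same support as $M$.
\item If $\eta$ is reachable and $z=X(\eta)$, then $\gamma(\eta)(j)=d(z,x_{j;t})$, while $\den_t(z)(j)=d(x_{j;t},z)$.
\end{enumerate}
\end{maintheoremB}

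\subsection{Compatibility and multiplicities}
For $\gamma\in\Z^{Q_0}$, a weight $\delta$, and an extended-reachable indecomposable $\eta$, put
\[ \I_B(\gamma,\delta)=\hom(\delta,\gamma B)-\pair\gamma\delta,\qquad \comp\eta\delta=\I_B(\gamma(\eta),\delta). \]
Let $m_\eta(\delta)$ count the copies of $\eta$ in the canonical decomposition of $\delta$ \cite{DF}, and let $\symE$ be the symmetrized generic $\mathrm E$-invariant.

\begin{maintheoremC}[Theorem~\ref{thm:mult} and Corollary~\ref{cor:cluster}]
Mutating or translating both arguments does not change $\comp\eta\delta$, and $\comp\eta\delta$ is additive over the canonical summands of $\delta$. For some integer $h(\eta,\delta)\ge0$,
\[ \comp\eta\delta=\symE(\eta,\delta)-m_\eta(\delta)-h(\eta,\delta). \]
Furthermore $m_\eta(\delta)=[-\comp\eta\delta]_+$, and
\[ \comp\eta\delta\le0\Longleftrightarrow\symE(\eta,\delta)=0,\qquad \comp\eta\delta\ge0\Longleftrightarrow m_\eta(\delta)=0. \]
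If $\eta$ and $\delta$ are reachable indecomposables, then $\comp\eta\delta=d(X(\eta),X(\delta))$.
\end{maintheoremC}

\subsection{The proof and earlier work}
The main difficulty is the upper bound in Theorem A(2). The proof in \cite{Fei} first treats irreducible components of representation varieties with $N(i)=0$, by spreading out from a geometric generic fibre. It pulls the resulting open conditions back along all mutation sequences. It then reaches arbitrary $N$ through the weights $\delta-r\be_i$, using generic cancellation. The denominator formula is deduced there from cluster characters, the pairing theorem for tropical $F$-polynomials \cite{FeiTrop}, and positivity \cite{LS}. We replace these steps as follows.
\begin{enumerate}
\item We impose a single condition on $W$, algebraic independence, and check that it survives one mutation.
\item We prove the bound for all weights at once. A general presentation can be chosen with rational coefficients. If $N$ is its cokernel, then $N/Ne_iJ$ is defined over a field that does not involve the cycles through $i$, so the Hessian has maximal rank on it. A dimension count finishes the proof. No representation variety is used.
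\item The invariance of $\I_B$ turns the denominator formula into the recurrence of Fomin--Zelevinsky \cite{FZ4}.
\end{enumerate}
Theorems B and C then both follow from Proposition~\ref{prop:normal}, which characterizes $\gamma(\eta)$ without a normalization.

Several ideas are borrowed. Sorting cycles by their number of visits to $i$, and comparing the columns at $i$ with generators of $N(i)$, come from \cite[Lemmas 4.7 and 4.9]{Fei}. The arguments for Proposition~\ref{prop:local} and for the mutation case of Proposition~\ref{prop:pairing} are condensed from that paper. The translation case is also in \cite{FeiSyzygy}. For related mutation invariants, see \cite{Cao,CFM}. Mutating a potential backwards to show that a condition can be met is a device from \cite[Proposition 7.3]{DWZ1}. The results we quote are stated in Sections~\ref{sec:QP} and~\ref{sec:general}; all of them are also used in \cite{Fei}. We do not revisit the further results of \cite{Fei} on Schur reductions, module realizations, and equal denominator vectors.

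\subsection{Conventions and notation}
We work over $\C$ with right modules and row vectors, and compose paths from left to right. The quiver $Q$ has no loops or oriented $2$-cycles, and $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. We write $e_i$ for the idempotents, $\be_i$ for the unit vectors, $\pair{\ }{\ }$ for the dot product, $[a]_+=\max\{a,0\}$, and $\hom=\dim\Hom$. The projective, injective, and simple modules at $i$ are $P_i=e_iJ$, $I_i$, and $S_i$.

Section~\ref{sec:local} proves the local statements. Section~\ref{sec:vectors} treats denominators and Hessian vectors, and Section~\ref{sec:compat} treats the compatibility degree.

\section{Preliminaries on quivers with potentials}\label{sec:QP}

\subsection{Mutation of potentials}
A potential is a countable family of coefficients, one for each oriented cycle up to rotation. A \emph{polynomial} in $W$ involves finitely many of them. An endomorphism of the completed path algebra that fixes the idempotents is given by the images of the arrows, and it is invertible exactly when its linear part is. Such automorphisms define \emph{right-equivalence}, and they induce isomorphisms of Jacobian algebras. Mutation is an involution on right-equivalence classes and preserves Jacobi-finiteness. See \cite[Proposition 2.4, Theorem 5.7, and Corollary 6.6]{DWZ1}.

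\begin{lemma}[{\cite[Propositions 4.15 and 7.3]{DWZ1}}]\label{lem:charts}
The potentials $W$ for which $\mu_k(Q,W)$ has no oriented $2$-cycles form a nonempty finite union of sets $\{D\ne0\}$, with $D$ a polynomial. On each such set, $\mu_k(Q,W)$ is right-equivalent to $(\mu_kQ,G(W))$, where every coefficient of $G(W)$ is a ratio of polynomials whose denominator has no zero on the set.
\end{lemma}

Proposition 4.15 of \cite{DWZ1} concerns the reduced part of a QP. It is applied here to the premutation, whose coefficients are affine functions of $W$.

\subsection{The local complex}
Throughout, $a:j\to i$ runs over the arrows into $i$, and $b:i\to l$ over the arrows out of $i$. Put $P^i_\inn=\bigoplus_aP_j$ and $P^i_\out=\bigoplus_bP_l$, and define $N_\inn$ and $N_\out$ in the same way for a module $N$. The entry $\partial_{ab}W$ of $p_i$ is obtained by deleting each occurrence of $ab$ from the cycles of $W$ in turn. It is a combination of paths from $l$ to $j$, and $\coker p_i=\rad P_i$. The arrows and $\Gamma_i(N)=(p_i)^*_N$ give a complex \cite[(1.8)--(1.12)]{DWZ2}
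\begin{equation}\label{eq:complex}
N(i)\xrightarrow{\ \beta_i\ }N_\out\xrightarrow{\ \Gamma_i\ }N_\inn\xrightarrow{\ \alpha_i\ }N(i).
\end{equation}

\subsection{Presentations and Auslander--Reiten translation}
A decorated representation $\N=(N,N^-)$ consists of a module and a $Q_0$-graded vector space. It corresponds to the minimal projective presentation of $N$ together with $\dim N^-(i)$ summands $P_i\to0$ for each $i$. The summand $P_i\to0$ is the negative simple $S_i^-$. The \emph{weight} of a presentation $P_-\to P_+$ is $[P_+]-[P_-]\in\Z^{Q_0}$. Dually, $\N$ has an injective presentation $I_+\to I_-$, of \emph{coweight} $[I_+]-[I_-]$. By \cite[Section 10]{DWZ2}, the weight and coweight of $\N$ are
\begin{equation}\label{eq:weight}
\delta_\N(i)=\dim N(i)-\dim N^-(i)-\dim\coker\Gamma_i(N),\qquad \dtc_\N=\delta_\N+(\dv N)B.
\end{equation}

For a projective presentation $d$ of weight $\delta$, put $\ee(d,N)=\dim\coker d_N^*$. If $\nu$ is the Nakayama functor, then $\Hom(N,\nu P)$ is dual to $\Hom(P,N)$ for projective $P$. Therefore
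\begin{equation}\label{eq:AR}
\hom(N,\ker\nu d)=\ee(d,N)=\hom(\coker d,N)-\pair\delta{\dv N}.
\end{equation}
If $d$ presents $\M$, then $\tau\M$ is the decorated representation with injective presentation $\nu d$. In particular $\dtc_{\tau\M}=-\delta_\M$. We write $\ee(\M,\N)=\ee(d,N)$ and $\symE(\M,\N)=\ee(\M,\N)+\ee(\N,\M)$.

\section{General presentations and cluster variables}\label{sec:general}

\subsection{General values}
Let $\PHom(\delta)$ be the vector space of presentations $P_-\to P_+$ of weight $\delta$ in which $P_-$ and $P_+$ have no common summand. A \emph{general representation of weight $\delta$} is one presented by a member of a sufficiently small dense open subset of $\PHom(\delta)$. These representations are the general points of the \emph{principal component} of $\delta$. Coweights are treated dually.

A weight or coweight written in place of a representation denotes a general value, with the arguments chosen independently. In $\hom(\delta,\etc)$ the second argument is a coweight. The dimension vectors of the two parts of a general representation are $\dv(\delta)$ and $m^-(\delta)$.

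A general presentation of weight $\delta$ is a direct sum of general presentations of uniquely determined indecomposable weights $\delta_1,\dots,\delta_n$, and $\ee(\delta_u,\delta_v)=0$ for $u\ne v$ \cite[Theorem 4.4]{DF}. This is the \emph{canonical decomposition}. The multiplicity of $-\be_i$ in it is $m_i^-(\delta)$. Since $S_i^-$ is presented by $P_i\to0$, we get
\begin{equation}\label{eq:negative}
\symE(-\be_i,\delta)=\dv(\delta)(i),\qquad m_i^-(\delta)>0\Longrightarrow\dv(\delta)(i)=0.
\end{equation}

\subsection{Extended mutations}\label{ss:extended}
Let $\sigma$ be one of $\mu_k,\tau,\tau^{-1}$. It is a bijection on isomorphism classes of decorated representations and respects direct sums. We use three known facts, valid for all Jacobi-finite nondegenerate QPs.

First, $\sigma$ takes general representations to general representations. That is, there is a bijection $\sigma_y$ of weights such that, given a dense open $U\subseteq\PHom(\sigma_y\delta)$, the image of a general representation of weight $\delta$ has a presentation in $U$. In the same sense, a representation is general for its weight if and only if it is general for its coweight. For $\mu_k$ this goes back to Plamondon \cite{Pla}; see \cite[Theorem 1.10]{GLFS}. The other assertions are \cite[Theorem 3.11]{FeiRank}. In particular, $w(S_j^-)$ is general for every sequence $w$ of these operations.

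Second, $\symE(\sigma\M,\sigma\N)=\symE(\M,\N)$ by \cite[Theorem 7.1]{DWZ2} and \cite[Corollary 7.6]{DF}. It follows that the action $w_y$ of a sequence on weights satisfies
\begin{equation}\label{eq:transport}
\symE(w_y\eta,w_y\delta)=\symE(\eta,\delta),\qquad m_{w_y\eta}(w_y\delta)=m_\eta(\delta).
\end{equation}

Third, let primes denote mutation at $k$. Then $\delta'(k)=-\delta(k)$ and $\etc'(k)=-\etc(k)$, and for $j\ne k$ we have
\begin{align}
\delta'(j)&=\delta(j)+[b_{kj}]_+[\delta(k)]_+-[-b_{kj}]_+[-\delta(k)]_+,\label{eq:mu-weight}\\
\etc'(j)&=\etc(j)+[-b_{kj}]_+[\etc(k)]_+-[b_{kj}]_+[-\etc(k)]_+,\label{eq:mu-coweight}\\
\hom(\delta',\etc')&=\hom(\delta,\etc)+[-\delta(k)]_+[-\etc(k)]_+-[\delta(k)]_+[\etc(k)]_+.\label{eq:mu-hom}
\end{align}
These are \cite[Lemma 5.2 and Proposition 6.1]{DWZ2} for general representations; see \cite[Lemmas 2.5 and 2.6]{FeiRank} for our conventions.

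\subsection{Denominator vectors}\label{ss:recurrence}
Let a sequence $w$ of ordinary mutations lead from the seed $t$ to the seed $t'$. The cluster variable $x_{j;t'}$ corresponds to the representation $w^{-1}(S_j^-)$ \cite[Theorem 5.1]{DWZ2}. Thus $X(\delta)=x_{j;t'}$ when $w_y\delta=-\be_j$.

Let $\mu_k^x$ be the transformation of $\Z^{Q_0}$ displayed in Theorem B(1). Fix $t$ and $i$. By \cite[(7.6)--(7.7)]{FZ4}, the vector $(\den_t(x_{j;t'})(i))_j$ equals $-\be_i$ for $t'=t$, and it changes by $\mu_k^x$ when $t'$ is mutated at $k$. This is the exchange relation read on orders of vanishing along $x_i=0$. It needs only that cluster variables are subtraction-free rational expressions.

\section{Local Hessian defects}\label{sec:local}

\subsection{The local identities}
Since $Q$ has no $2$-cycles, $\Hom(P^i_\inn,P^i_\out)=\PHom(b_i)$.

\begin{proposition}\label{prop:local}
Let $\N=(N,N^-)$ be any decorated representation, and let $c\in\rr_i$. Then $h_i(N)=\hom(\rad P_i,N)-\hom(b_i,N)$ and $\rank R_c\le h_i(N)$. Moreover,
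\begin{equation}\label{eq:local}
\ee(b_i,N)+\delta_\N(i)=\dim N(i)-\dim N^-(i)-h_i(N).
\end{equation}
\end{proposition}

\begin{proof}
Compare $\Gamma_i$ with $p_N^*$ for a general $p\in\PHom(b_i)$. Their kernels give the first formula. Their cokernels give $h_i(N)=\dim\coker\Gamma_i-\ee(b_i,N)$, and \eqref{eq:weight} turns this into \eqref{eq:local}.

Write $c=\sum_{a,b}b\,u_{ba}\,a$. The matrix $u=(u_{ba})$ lies in $\PHom(b_i)$, and $R_c=\alpha_iu_N^*\beta_i$. By \eqref{eq:complex}, $R_c$ factors through the map $g:\ker\Gamma_i\to\coker\Gamma_i$ induced by $u_N^*$. In suitable bases,
\[ \Gamma_i=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad u_N^*=\begin{pmatrix}*&*\\ *&g\end{pmatrix}. \]
Divide the lower block row of $\Gamma_i+\varepsilon u_N^*$ by $\varepsilon$ and let $\varepsilon\to0$. The limit has rank $\rank\Gamma_i+\rank g$. Hence $(p_i+\varepsilon u)_N^*$ has at least this rank for general $\varepsilon$, and $h_i(N)\ge\rank g\ge\rank R_c$.
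\end{proof}

The first formula shows that right-equivalence preserves $h_i$. If $\N$ is general of weight $\delta$, then $\ee(b_i,N)=\hom(\delta,-b_i)$ by \eqref{eq:AR}. So $h_i(N)$ has a general value $h_i(\delta)$, and \eqref{eq:local} reads
\begin{equation}\label{eq:q}
\I_B(-\be_i,\delta)=\dv(\delta)(i)-m_i^-(\delta)-h_i(\delta).
\end{equation}

\subsection{Transcendental potentials}\label{ss:trans}
Fix a countable field $\Bbbk\subset\C$ that contains the coefficients of all the polynomials in Lemma~\ref{lem:charts}, for all $Q$ and $k$. There are only countably many such polynomials.

\begin{definition}
A potential is \emph{transcendental} if its coefficients are algebraically independent over $\Bbbk$. The set of these potentials on $Q$ is $\V_Q$.
\end{definition}

The set $\V_Q$ is nonempty, because $\C$ has infinite transcendence degree over every countable subfield.

\begin{theorem}\label{thm:trans}
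Let $W\in\V_Q$. Then $\mu_k(Q,W)$ is right-equivalent to $(\mu_kQ,W')$ for some $W'\in\V_{\mu_kQ}$. In particular, $W$ is nondegenerate. If $Q$ has a Jacobi-finite potential, then $W$ is Jacobi-finite.
\end{theorem}

\begin{proof}
Put $Q'=\mu_kQ$ and choose $W_0'\in\V_{Q'}$. No nonzero polynomial over $\Bbbk$ vanishes at $W_0'$. So Lemma~\ref{lem:charts} shows that $\mu_k(Q',W_0')$ is right-equivalent to some $(Q,W_0)$. Mutating again returns $(Q',W_0')$, which has no $2$-cycles. Hence there are $D$ and $G$ as in the lemma, and an automorphism $\varphi_0$, such that
\[ D(W_0)\ne0,\qquad \varphi_0(G(W_0))=W_0'. \]

Now regard the coefficients of a potential $V$ on $Q$, and those of an endomorphism $\varphi$ of the completed path algebra of $Q'$, as variables. The coefficients of $\varphi(G(V))$ are rational functions over $\Bbbk$ in these variables. They are defined at $(W_0,\varphi_0)$ and take algebraically independent values there. So they are algebraically independent as functions.

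Take $V=W$, and choose $\varphi$ with coefficients algebraically independent over the field generated by $\Bbbk$ and the coefficients of $W$. Then $D(W)\ne0$, the linear part of $\varphi$ is invertible, and evaluation at $(W,\varphi)$ is an embedding of fields. Thus $W'=\varphi(G(W))$ is transcendental, as required. Nondegeneracy follows by induction.

Finally, let $W_1$ be Jacobi-finite and let $\mathfrak m$ be the arrow ideal. The dimension of $J(Q,V)/\mathfrak m^n$ is the corank of a matrix whose entries are integral linear forms in the coefficients of $V$. It is therefore smallest at $V=W$, where it is at most $\dim J(Q,W_1)$. Since $J(Q,W)$ is the inverse limit of these quotients, it is finite-dimensional.
\end{proof}

\subsection{The radical bound}
Put $\overline N=N/Ne_iJ$, the largest quotient of $N$ that vanishes at $i$. Call a presentation \emph{rational} if its entries are $\mathbb Q$-linear combinations of paths. Paths span $J$, so rational presentations are Zariski dense in $\PHom(\delta)$.

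\begin{lemma}\label{lem:rational}
If $W\in\V_Q$ and $N$ is the cokernel of a rational presentation, then $h_i(\overline N)=0$.
\end{lemma}

\begin{proof}
Let $F$ be generated over $\Bbbk$ by the coefficients of the cycles that avoid $i$. Modulo $e_i$, the cyclic derivatives of $W$ involve only these cycles. Hence $J/Je_iJ$ is defined by relations over $F$. The module $\overline N$ is the cokernel of a rational presentation over this algebra, so it has bases in which all arrows act by matrices over $F$.

For a path $u:l\to j$ avoiding $i$, let $A_{abu}:\overline N_\out\to\overline N_\inn$ be the action of $u$ from the summand $b$ to the summand $a$, and zero elsewhere. These matrices have entries in $F$, and only finitely many are nonzero. Paths through $i$ act on $\overline N$ by zero. So the $A_{abu}$ span the space of all maps $p^*_{\overline N}$ with $p\in\PHom(b_i)$, and
\[ \Gamma_i(\overline N)=\sum_{a,b,u}c_{abu}A_{abu}, \]
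where $c_{abu}$ is the coefficient of the cycle $abu$ in $W$. These cycles visit $i$ exactly once, so they are pairwise distinct up to rotation. Thus the $c_{abu}$ are algebraically independent over $F$. Every minor that is not identically zero on the span is therefore nonzero at $\Gamma_i(\overline N)$.
\end{proof}

\begin{theorem}\label{thm:radical}
Let the Jacobi-finite QP $(Q,W)$ be mutation-equivalent to one with a transcendental potential, and let $(N,N^-)$ be general of weight $\delta$. Then $0\le h_i(N)\le\dim N(i)\rr_i$, and $h_i(N)=0$ if and only if $N(i)\rr_i=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:trans} we may assume $W\in\V_Q$. Put $\kappa_i(N)=\dim N(i)/N(i)\rr_i$. By \eqref{eq:local}, the upper bound is equivalent to
\begin{equation}\label{eq:goal}
\kappa_i(N)-\dim N^-(i)\le\ee(b_i,N)+\delta(i).
\end{equation}
Each term is constant on a dense open subset of $\PHom(\delta)$. So it suffices to prove \eqref{eq:goal} for one general presentation $d:P_-\to P_+$, and we choose $d$ rational.

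Write $P_-=P'\oplus P_i^{\oplus r}$ with $r=[-\delta(i)]_+$, and put $L=\coker(d|_{P'})$ and $s=\kappa_i(L)$. The remaining $r$ columns of $d$ give general elements $v_1,\dots,v_r\in L(i)$, and $N$ is the quotient of $L$ by the submodule they generate. In particular $\overline L=\overline N$. We claim that
\begin{equation}\label{eq:chain}
\kappa_i(N)-\dim N^-(i)\ \le\ s-r\ \le\ \dim\coker\Gamma_i(\overline N)+\delta(i).
\end{equation}

The elements $v_1,\dots,v_r$ span a subspace of dimension $\min\{r,s\}$ in $L(i)/L(i)\rr_i$. If $r\le s$, then $\kappa_i(N)=s-r$. If $r>s$, then $\kappa_i(N)=0$, and by Nakayama's lemma $s$ of these elements generate $L(i)$ over $e_iJe_i$. Column operations then make the other $r-s$ columns zero, so $\dim N^-(i)\ge r-s$. This proves the first inequality.

The map $\alpha_i:L_\inn\to L(i)$ kills the image of $\Gamma_i(L)$ and sends $(Le_iJ)_\inn$ into $L(i)\rr_i$. It therefore induces a map
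\[ \coker\Gamma_i(\overline L)\longrightarrow L(i)/L(i)\rr_i. \]
The cokernel of this map is a quotient of $(L/\rad L)(i)$. Since $L$ is a quotient of $P_+$, it has dimension at most $[\delta(i)]_+=\delta(i)+r$. This proves the second inequality.

By Lemma~\ref{lem:rational}, $\dim\coker\Gamma_i(\overline N)=\ee(b_i,\overline N)$. This is at most $\ee(b_i,N)$, because $\coker p_N^*$ surjects onto $\coker p^*_{\overline N}$ for every $p$. So \eqref{eq:chain} gives \eqref{eq:goal}. The remaining assertions follow from the bound $\rank R_c\le h_i(N)$.
\end{proof}

\section{Hessian vectors and extended mutation}\label{sec:vectors}

\subsection{Invariance of the pairing}
In this subsection and the next, $W$ is any Jacobi-finite nondegenerate potential. Put $\tau_x\gamma=\dv(\gamma B)-\gamma$, where $\gamma B$ is a coweight. A negative simple has no ordinary part, so
\begin{equation}\label{eq:coordinate}
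\I_B(\gamma,-\be_j)=\gamma(j).
\end{equation}

\begin{proposition}\label{prop:pairing}
The maps $\mu_k^x$ and $\tau_x$ are bijections of $\Z^{Q_0}$. For a sequence $w$ of mutations and translations, let $w_x$ be the corresponding composite of maps $\mu_k^x$ and $\tau_x^{\pm1}$, and let $B^w$ be the final exchange matrix. Then
\[ \I_{B^w}(w_x\gamma,w_y\delta)=\I_B(\gamma,\delta). \]
\end{proposition}

\begin{proof}
We treat one step, and mark its results by primes.

For $\mu_k$, put $u=\sum_j[b_{kj}]_+\gamma(j)$ and $v=\sum_j[-b_{kj}]_+\gamma(j)$. Mutation is an involution and interchanges $u$ and $v$, so we may assume $u\ge v$. Then $\gamma'(k)=u-\gamma(k)$, and $(\gamma B)(k)=v-u=-(\gamma'B')(k)$. For $j\ne k$, matrix mutation gives
\[ (\gamma'B')(j)-(\gamma B)(j)=v[b_{kj}]_+-u[-b_{kj}]_+-ub_{kj}=(v-u)[b_{kj}]_+. \]
By \eqref{eq:mu-coweight}, $\gamma'B'$ is the mutation of the coweight $\gamma B$. With $c=\delta(k)$, formulas \eqref{eq:mu-hom} and \eqref{eq:mu-weight} now give
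\[ \hom(\delta',\gamma'B')-\hom(\delta,\gamma B)=(u-v)[-c]_+=u[c]_+-v[-c]_+-uc=\pair{\gamma'}{\delta'}-\pair\gamma\delta. \]

For $\tau$, let $\K$ be general of coweight $\gamma B$, with ordinary part $K$. Then $\dv K=\gamma+\gamma'$, and $\K$ has weight $-\gamma'B$ by \eqref{eq:weight}. Conversely, given any $\gamma'$, a general $\K$ of weight $-\gamma'B$ has coweight $(\dv K-\gamma')B$. These two constructions are mutually inverse, so $\tau_x$ is bijective.

Let $\M$ be general of weight $\delta$, and let $M,M',K'$ be the ordinary parts of $\M,\tau\M,\tau\K$. The coweight of $\tau\K$ is $\gamma'B$. That of $\tau\M$ is $-\delta$, so $(\dv M')B=-\delta-\delta'$. Two applications of \eqref{eq:AR} and the skew-symmetry of $B$ give
\begin{align*}
\hom(M',K')&=\hom(K,M')+\pair{\gamma'B}{\dv M'}\\
&=\hom(M,K)-\pair{\gamma+\gamma'}\delta+\pair{\gamma'}{\delta+\delta'}\\
&=\hom(M,K)-\pair\gamma\delta+\pair{\gamma'}{\delta'}.\qedhere
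\end{align*}
\end{proof}

\subsection{The denominator formula}
\begin{theorem}\label{thm:den}
For a reachable indecomposable weight $\delta$, we have $\den_t(X(\delta))(i)=\I_B(-\be_i,\delta)$. If $X(\delta)$ is noninitial and has representation $M$, this number is $\dim M(i)-h_i(M)$.
\end{theorem}

\begin{proof}
Choose a sequence $w$ of ordinary mutations with $w_y\delta=-\be_j$. By Section~\ref{ss:recurrence}, formula \eqref{eq:coordinate}, and Proposition~\ref{prop:pairing},
\[ \den_t(X(\delta))(i)=\bigl(w_x(-\be_i)\bigr)(j)=\I_{B^w}\bigl(w_x(-\be_i),w_y\delta\bigr)=\I_B(-\be_i,\delta). \]
The representation $w^{-1}(S_j^-)$ is general and indecomposable. It has no negative part when $X(\delta)$ is noninitial, so \eqref{eq:q} gives the second assertion.
\end{proof}

\subsection{An intrinsic characterization}
For the rest of this section and in Section~\ref{sec:compat}, the QP is as in Theorem~\ref{thm:radical}, and $\eta$ is an extended-reachable indecomposable.

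\begin{proposition}\label{prop:normal}
Let $(w,i)$ be a negative normalization of $\eta$, and put $\gamma=w_x^{-1}(-\be_i)$. For every weight $\delta$,
\begin{equation}\label{eq:master}
\I_B(\gamma,\delta)=\symE(\eta,\delta)-m_\eta(\delta)-h_i^{J^w}(w_y\delta),
\end{equation}
and the following hold.
\begin{enumerate}
\item If $\symE(\eta,\delta)=0$, then $\I_B(\gamma,\delta)=-m_\eta(\delta)$.
\item If $\symE(\eta,\delta)>0$, then $m_\eta(\delta)=0$ and $0<\I_B(\gamma,\delta)\le\symE(\eta,\delta)$.
\end{enumerate}
No other vector $\gamma$ satisfies \textup{(1)} for all $\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:transport} and Proposition~\ref{prop:pairing}, we may apply $w$ to all the data. So assume that $w$ is empty and $\eta=\gamma=-\be_i$. Let $N$ be the ordinary part of a general representation of weight $\delta$. By \eqref{eq:negative}, $\symE(\eta,\delta)=\dim N(i)$, and \eqref{eq:master} is \eqref{eq:q}.

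If $N(i)=0$, then $h_i(N)=0$ by Theorem~\ref{thm:radical}. If $N(i)\ne0$, then $m_\eta(\delta)=0$ by \eqref{eq:negative}, and $0\le h_i(N)\le\dim N(i)\rr_i<\dim N(i)$ because $\rr_i$ is nilpotent. This proves (1) and (2). Finally, by \eqref{eq:coordinate}, condition (1) for $\delta=-\be_j$ prescribes the $j$-th entry of $\gamma$.
\end{proof}

\begin{theorem}\label{thm:vector}
For every negative normalization, $\gamma^w(\eta)=w_x^{-1}(-\be_i)$. This vector and $\Delta^w(\eta)$ depend only on $\eta$, and parts \textup{(1)--(3)} of Theorem B hold.
\end{theorem}

\begin{proof}
Take $\delta=-\be_j$ in \eqref{eq:master}. We have $\symE(\eta,-\be_j)=\dv(\eta)(j)$. The numbers $m_\eta(-\be_j)$ and $m_j^-(\eta)$ are both $1$ if $\eta=-\be_j$, and both $0$ otherwise. Since $w(S_j^-)$ is general, the last term is $\Delta^w(\eta)(j)$. So $w_x^{-1}(-\be_i)=\gamma^w(\eta)$. Condition (1) of Proposition~\ref{prop:normal} does not mention $w$. Hence $\gamma^w(\eta)$, and with it $\Delta^w(\eta)$, depends only on $\eta$.

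The empty sequence gives $\gamma(-\be_i)=-\be_i$. If $\sigma$ is a mutation or a translation, then $(w\sigma^{-1},i)$ normalizes $\sigma_y\eta$. Therefore
\begin{equation}\label{eq:equivariant}
\gamma(\sigma_y\eta)=\sigma_x\gamma(\eta),
\end{equation}
which proves parts (1) and (2).

If the ordinary part $M$ of $\eta$ is nonzero, then $m_\eta(-\be_j)=0$ and $\symE(\eta,-\be_j)=\dim M(j)$. The two cases of Proposition~\ref{prop:normal} give the bounds and the support of $\gamma(\eta)$. If $\gamma(\eta)=\gamma(\zeta)$, then $\I_B(\gamma(\eta),\zeta)=\I_B(\gamma(\zeta),\zeta)=-1$, as one sees by normalizing $\zeta$. The same two cases force $m_\eta(\zeta)=1$, so $\eta=\zeta$.
\end{proof}

\section{Compatibility degree and canonical multiplicities}\label{sec:compat}

\begin{theorem}\label{thm:mult}
The degree $\comp\eta\delta$ is invariant under simultaneous mutations and translations, and additive over the canonical summands of $\delta$. The number
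\[ h(\eta,\delta)=\symE(\eta,\delta)-m_\eta(\delta)-\comp\eta\delta \]
equals $h_i^{J^w}(w_y\delta)\ge0$ for every negative normalization $(w,i)$ of $\eta$. We have $m_\eta(\delta)=[-\comp\eta\delta]_+$. The degree is nonpositive exactly when $\symE(\eta,\delta)=0$, and nonnegative exactly when $m_\eta(\delta)=0$.
\end{theorem}

\begin{proof}
Invariance follows from \eqref{eq:equivariant} and Proposition~\ref{prop:pairing}. The canonical summands of a general presentation are general, so $\hom(\delta,\gamma(\eta)B)$ is additive over them; the term $\pair{\gamma(\eta)}\delta$ is linear. The formula for $h(\eta,\delta)$ is \eqref{eq:master}. The last three assertions hold in each of the two cases of Proposition~\ref{prop:normal}.
\end{proof}

\begin{corollary}\label{cor:cluster}
For reachable indecomposables $\eta$ and $\delta$, we have $\comp\eta\delta=d(X(\eta),X(\delta))$. In particular, $\gamma(\eta)(j)=d(X(\eta),x_{j;t})$.
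\end{corollary}

\begin{proof}
Normalize $\eta$ by a sequence $w$ of ordinary mutations, ending at a seed $t'$ with $X(\eta)=x_{i;t'}$. By invariance and Theorem~\ref{thm:den} applied in $t'$,
\[ \comp\eta\delta=\I_{B^w}(-\be_i,w_y\delta)=\den_{t'}(X(\delta))(i)=d(X(\eta),X(\delta)). \]
For the second assertion, take $\delta=-\be_j$ and use \eqref{eq:coordinate}.
\end{proof}

The remaining identity $\den_t(z)(j)=d(x_{j;t},z)$ in Theorem B(4) is the definition of $d$. This completes the proofs of Theorems A, B, and C.

\section{A further question}

Algebraic independence enters the radical bound only through Lemma~\ref{lem:rational}. It cannot simply be dropped. On the triangle $j\xrightarrow{a}i\xrightarrow{b}l\xrightarrow{c}j$, the potential $(abc)^2$ is Jacobi-finite. The general module $N$ of weight $\be_l-\be_i$ has $N(i)=0$, and $c$ acts on it as an isomorphism of lines. The Hessian $2cabc$ acts by zero, so $h_i(N)=1$. This potential is degenerate, which leaves the following question.

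\begin{problem}
Does Theorem~\ref{thm:radical} hold for every Jacobi-finite nondegenerate potential?
\end{problem}

If it does, the arguments of Sections~\ref{sec:vectors} and~\ref{sec:compat} give Theorems B and C for all such potentials.

\begin{thebibliography}{GLFS20}

\bibitem[Cao23]{Cao}
P.~Cao, \emph{$F$-invariant in cluster algebras}, \arxiv{2306.11438}.

\bibitem[CFM26]{CFM}
P.~Cao, R.~Fujita and K.~Murakami, \emph{Partial $F$-invariants and cluster categorifications}, \arxiv{2609.08781}.

\bibitem[CL20]{CL}
P.~Cao and F.~Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020), 1547--1572.

\bibitem[DF15]{DF}
H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem[DWZ08]{DWZ1}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. (N.S.) \textbf{14} (2008), 59--119.

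\bibitem[DWZ10]{DWZ2}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[Fei23]{FeiTrop}
J.~Fei, \emph{Tropical $F$-polynomials and general presentations}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 2079--2120.

\bibitem[Fei25]{FeiRank}
J.~Fei, \emph{On the general ranks of QP representations}, Algebr. Represent. Theory \textbf{28} (2025), 47--79.

\bibitem[Fei26a]{Fei}
J.~Fei, \emph{Hessian defect, compatibility degree, and canonical decomposition}, \arxiv{2503.12700} (2025; revised 2026).

\bibitem[Fei26b]{FeiSyzygy}
J.~Fei, \emph{Syzygy transformations of cluster characters and geometric twists}, \arxiv{2609.10090}.

\bibitem[FK10]{FK10}
C.~Fu and B.~Keller, \emph{On cluster algebras with coefficients and $2$-Calabi--Yau categories}, Trans. Amer. Math. Soc. \textbf{362} (2010), 859--895.

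\bibitem[FZ07]{FZ4}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GLFS20]{GLFS}
C.~Gei\ss, D.~Labardini-Fragoso and J.~Schr\"oer, \emph{Generic Caldero--Chapoton functions with coefficients and applications to surface cluster algebras}, \arxiv{2007.05483}.

\bibitem[LS15]{LS}
K.~Lee and R.~Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. (2) \textbf{182} (2015), 73--125.

\bibitem[Pla13]{Pla}
P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. IMRN (2013), no.~10, 2368--2420.

\end{thebibliography}
\end{document}
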